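\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}

\renewcommand{\AA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathsf{M}}
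\newcommand{\KK}{\mathsf{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\simp}{\mathsf{sim}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\cone}{\mathsf{cone}}
\DeclareMathOperator{\inv}{\mathsf{inv}}
\DeclareMathOperator{\Binv}{\mathsf{Binv}}
\DeclareMathOperator{\udim}{\underline{dim}}

\begin{document}
\title[Grothendieck monoids of torsion-free classes]{Grothendieck monoids of torsion-free classes\\ and lattice points of cones}
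\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enomoto proved that an exact category has the Jordan-H\"older property (JHP) exactly when its Grothendieck monoid is free. We determine this monoid, free or not, for every torsion-free class over a $\tau$-tilting finite algebra: it is the monoid of lattice points in the cone of dimension vectors. In an abelian length category, this description is valid for all torsion-free classes if and only if every finite semibrick gives part of a basis of the Grothendieck group. We also classify the torsion-free classes with (JHP) in any abelian length category. As applications, we extend Enomoto's results on Bruhat inversions to all acyclic quivers and their preprojective algebras, and show that the functorially finite torsion-free classes with (JHP) over a path algebra are those given by quasi-hereditary structures. We count them in type A, and construct a torsion-free class with eight indecomposables whose Grothendieck monoid is not cancellative.
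\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In an exact category $\EE$, two composition series of the same object may have different factors. If this never happens, $\EE$ is said to have the \emph{Jordan-H\"older property (JHP)}. The \emph{Grothendieck monoid} $\MM(\EE)$ of Berenstein and Greenstein \cite{BG} is the commutative monoid generated by the isomorphism classes $[X]$, subject to $[0]=0$ and to $[Y]=[X]+[Z]$ for each conflation $X\rightarrowtail Y\twoheadrightarrow Z$. Our starting point is the following result.

\begin{theorem*}[{Enomoto \cite[Theorem 4.12]{Eno1}}]
A length exact category $\EE$ satisfies (JHP) if and only if $\MM(\EE)$ is free.
\end{theorem*}

This computes $\MM(\EE)$ when (JHP) holds. The main examples in \cite{Eno1} are torsion-free classes, where (JHP) often fails, and the computation of their monoids was left open \cite[Problem 9.3]{Eno1}. The standard example suggests an answer.

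\begin{example*}
For the quiver $1\to2\leftarrow3$, the torsion-free class $\FF=\add\{S_2,P_1,P_3,I_2\}$ has four simple objects, and $[S_2]+[I_2]=[P_1]+[P_3]$. Their dimension vectors are the vertices of a square. These four generators and this relation present the monoid of lattice points of the cone $\{0\le d_1\le d_2,\ 0\le d_3\le d_2\}$.
\end{example*}

Write $\udim\FF$ for the monoid of dimension vectors of objects in $\FF$, and $\cone\FF$ for the real cone which it generates. Our main result applies to all $\tau$-tilting finite algebras, in particular to representation-finite algebras and to preprojective algebras of Dynkin type.

\begin{theoremi}[= Theorem \ref{main}]\label{A}
Let $\Lambda$ be a $\tau$-tilting finite algebra with $n$ simple modules. For every torsion-free class $\FF$ of $\md\Lambda$, the dimension vector gives an isomorphism
\[
\MM(\FF)\xrightarrow{\ \sim\ }\cone\FF\cap\Z^n .
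\]
Thus the simple objects of $\FF$ correspond to the Hilbert basis of $\cone\FF$, and (JHP) holds if and only if this cone is generated by part of a basis of $\Z^n$.
\end{theoremi}

For other algebras, injectivity and surjectivity can both fail, even if $\FF$ contains only finitely many bricks. Example \ref{noncancel} has eight indecomposables and answers \cite[Problem 9.2]{Eno1}. The next result identifies exactly the categories in which the description holds.

\begin{theoremi}[= Theorems \ref{cancel}, \ref{lattice}]\label{B}
Let $\AA$ be an abelian length category.
\begin{enumerate}
\item $\MM(\FF)$ is cancellative for every torsion-free class $\FF$ if and only if the dimension vectors of each semibrick are linearly independent.
\item $\udim\colon\MM(\FF)\to\cone\FF\cap\KK_0(\AA)$ is bijective for every torsion-free class $\FF$ if and only if the dimension vectors of each finite semibrick form part of a basis of $\KK_0(\AA)$.
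\end{enumerate}
\end{theoremi}

The key to (2) is Theorem \ref{newton}: under the same condition, every lattice point in the Newton polytope of an object is the dimension vector of a subobject.

The free case can be described without any hypothesis on $\AA$ or $\FF$. We call a set $\XX$ of objects a \emph{tower} if its members have pairwise non-isomorphic simple tops and $\rad X\in\Filt\XX$ for all $X\in\XX$.

\begin{theoremi}[= Theorem \ref{tower}]\label{C}
A torsion-free class of an abelian length category $\AA$ satisfies (JHP) if and only if no two of its non-isomorphic simple objects have a common simple quotient in $\AA$. The map $\XX\mapsto\Filt\XX$ is a bijection from towers to such torsion-free classes.
\end{theoremi}

Next let $Q$ be an acyclic quiver, and assume that the base field is algebraically closed. An element $w$ of the Weyl group defines a torsion-free class $\FF_\Pi(w)$ over the preprojective algebra, and a torsion-free class $\FF_Q(w)$ over the path algebra if $w$ is $c$-sortable. In type A \cite{Eno1}, and later in all simply-laced Dynkin types \cite{Eno2}, Enomoto showed that simple objects correspond to Bruhat inversions, and that (JHP) is equivalent to $\#\Binv(w)=\#\supp(w)$. Both assertions fail for the Kronecker quiver. The following form holds for every $Q$.

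\begin{theoremi}[= Theorem \ref{roots}]\label{D}
Let $\FF$ be $\FF_Q(w)$ or $\FF_\Pi(w)$. The simple objects of $\FF$ correspond to the inversions of $w$ which are not sums of two inversions, and $\FF$ satisfies (JHP) if and only if $\Binv(w)$ is a basis of $\Z^{\supp(w)}$. Moreover, $\MM(\FF_Q(w))$ is the monoid of lattice points of the cone generated by $\Binv(w)$.
\end{theoremi}

Categories of $\Delta$-filtered modules over quasi-hereditary algebras are well known to satisfy (JHP). For path algebras we prove a converse.

\begin{theoremi}[= Theorem \ref{qh}]\label{E}
A functorially finite torsion-free class of $\md kQ$ satisfies (JHP) if and only if it is the category of $\Delta$-filtered modules for a quasi-hereditary structure on a full subquiver of $Q$.
\end{theoremi}

In type A we also obtain the closed formula requested in \cite[Problem 9.7]{Eno1} (Corollary \ref{count}).

\subsection*{Relation to other works}
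\begin{itemize}
\item For functorially finite $\FF$, the largest cancellative quotient of $\MM(\FF)$ is identified with $\udim\FF$ in \cite[Corollary 5.9]{Eno1}. Whether $\MM(\FF)$ equals this quotient, and whether the quotient is normal, are asked in \cite[Section 9]{Eno1}. Theorem \ref{tower}(4) is due to Enomoto for functorially finite classes \cite{Eno1,Eno2}. For Dynkin quivers, the first two assertions of Theorem \ref{D} follow from \cite{Eno2}.
\item Grothendieck monoids were extended to extriangulated categories in \cite{ES}. Another criterion for (JHP) in type A is given in \cite{WWZZ}. Quasi-hereditary structures on Dynkin quivers are counted in \cite{FKR}; the proof of Corollary \ref{count} uses their idea of cutting the quiver at sinks and sources.
\item The description of faces of Newton polytopes by semistable objects, which enters Theorem \ref{newton}, comes from \cite{BKT}. Saturation of Newton polytopes was proved for rigid representations of acyclic quivers by Fei \cite{Fei}; see also Remark \ref{demazure}.
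\item Hom-orthogonal modules are related to $\tau$-tilting finiteness in \cite{MP1}. If Enomoto's infinite semibrick conjecture holds, then Theorem \ref{B} shows that the hypothesis of Theorem \ref{A} is necessary. We do not prove that conjecture; see Section \ref{problems}.
\end{itemize}

\subsection*{Organization}
Part 1 concerns abelian length categories. We treat (JHP) in Section 2, cancellation in Section 3 and saturation in Section 4. Part 2 concerns algebras. Theorem \ref{A} is proved in Section 5, path algebras are studied in Section 6, and inversions in Section 7. Counter-examples and open problems occupy Sections 8 and 9.

\subsection*{Conventions and notation}
Categories are skeletally small, subcategories are full and closed under isomorphisms, and sets of objects are taken up to isomorphism. Throughout, $\AA$ is an abelian length category. We write $l(X)$ for the length of $X\in\AA$ and $\udim X$ for its class in $\KK_0(\AA)$. The subcategory $\Filt\XX$ consists of the objects having a finite filtration with factors in $\XX$.

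A \emph{torsion-free class} $\FF$ is a subcategory closed under subobjects and extensions. It is a length exact category. A non-zero object is \emph{simple in $\FF$} if it is not an extension of two non-zero objects of $\FF$, and $\simp\FF$ is the set of such objects, so that $\FF=\Filt(\simp\FF)$. The set of simple objects of $\AA$ occurring as composition factors of objects of $\FF$ is $\supp\FF$. The \emph{unique length property} means that any two composition series of an object in $\FF$ have the same length.

A \emph{brick} is an object whose endomorphism ring is a division ring. A \emph{semibrick} is a set of bricks with no non-zero morphisms between different members. An \emph{atom} of a monoid is a non-zero element which is not a sum of two non-zero elements. The \emph{Hilbert basis} of a pointed rational cone is the set of atoms of its monoid of lattice points. By Carath\'eodory's theorem, $d\in\KK_0(\AA)$ lies in $\cone\FF$ if and only if $md\in\udim\FF$ for some integer $m>0$.

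\part{General theory}

\section{Torsion-free classes satisfying (JHP)}

\subsection{Basic properties}
We use the following known facts.

\begin{proposition}\label{known}
Let $\EE$ be a length exact category.
\begin{enumerate}
\item \cite[Section 2.2]{ES} We have $[X]=[Y]$ in $\MM(\EE)$ if and only if $X$ and $Y$ are joined by a finite sequence of moves, each of which replaces the middle term of a conflation by the direct sum of its end terms, or conversely.
\item \cite[Proposition 3.6]{Eno1} The map $X\mapsto[X]$ is a bijection from $\simp\EE$ to the atoms of $\MM(\EE)$. If $X$ is simple and $[X]=[Y]$, then $X\cong Y$.
\item \cite[Theorem 4.12]{Eno1} (JHP) holds if and only if $\MM(\EE)$ is free, if and only if the family $([X])_{X\in\simp\EE}$ is linearly independent in $\KK_0(\EE)$.
\end{enumerate}
\end{proposition}

A non-zero morphism from a simple object of a torsion-free class $\FF$ to an object of $\FF$ is a monomorphism, since its kernel and image lie in $\FF$. In particular, simple objects of $\FF$ are bricks (cf.\ \cite{Eno3}).

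\begin{lemma}\label{K0}
For any torsion-free class $\FF$, the map $\udim\colon\KK_0(\FF)\to\Z^{(\supp\FF)}$ is an isomorphism. Consequently:
\begin{enumerate}
\item $\MM(\FF)$ is cancellative if and only if $\udim$ is injective on it.
\item $\FF$ has the unique length property if and only if some linear form takes the value $1$ on $\udim X$ for all $X\in\simp\FF$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $S\in\supp\FF$ admits an epimorphism $p\colon X\to S$ with $X\in\FF$. Put $\sigma(S)=[X]-[\Ker p]$. If $p'\colon X'\to S$ is another choice, the pullback $X\times_SX'$ lies in $\FF$ and gives $[X]+[\Ker p']=[X']+[\Ker p]$. So $\sigma$ is well defined, and we extend it linearly. Clearly $\udim\sigma(S)=\udim S$. All terms of a composition series in $\AA$ of an object $Y\in\FF$ belong to $\FF$, so $\sigma(\udim Y)=[Y]$. Thus $\sigma$ is inverse to $\udim$.

Now (1) holds because $\KK_0(\FF)$ is the group completion of $\MM(\FF)$. For (2), if lengths of composition series in $\FF$ are unique, they are additive on conflations and define a linear form on $\KK_0(\FF)$. The converse is clear.
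\end{proof}

If $\BB$ is a semibrick, then $\Filt\BB$ is closed under kernels and cokernels, and is an abelian length category with simple objects $\BB$ \cite{Rin1}. The smallest torsion-free class $\mathsf F(\BB)$ containing $\BB$ consists of the objects filtered by subobjects of members of $\BB$. We include a proof of the following standard fact (cf.\ \cite{Asa1}).

\begin{lemma}\label{serre}
Let $\BB$ be a semibrick, $\WW=\Filt\BB$ and $\FF=\mathsf F(\BB)$.
\begin{enumerate}
\item Every morphism $f\colon X\to Z$ with $X\in\WW$ and $Z\in\FF$ has its kernel in $\WW$.
\item If $X\in\WW$ and $[X]=[Y]$ in $\MM(\FF)$, then $Y\in\WW$, and $X,Y$ have the same composition factors in $\WW$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We first show that a non-zero $f\colon B\to Z$ with $B\in\BB$ is a monomorphism with cokernel in $\FF$. Take a conflation $Z'\rightarrowtail Z\twoheadrightarrow V$, where $V$ is a non-zero subobject of a member of $\BB$. If $B\to V$ is non-zero, it is an isomorphism, so $f$ is a section with cokernel $Z'$. Otherwise $f$ factors through $Z'$, and induction on $l(Z)$ applies.

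For general $X\ne0$, take $B\subset X$ with $B\in\BB$ and $X/B\in\WW$. By the above, $Z/f(B)\in\FF$. By induction on $l(X)$, the kernel $K$ of $X/B\to Z/f(B)$ lies in $\WW$. If $f(B)\neq0$ then $\Ker f\cong K$, and otherwise $\Ker f$ is an extension of $K$ by $B$.

(2) By (1), if the middle term of a conflation in $\FF$ lies in $\WW$, then so do its end terms. Also $\WW$ is closed under summands and extensions. Hence the moves in Proposition \ref{known}(1) stay in $\WW$ and preserve composition factors there.
\end{proof}

\subsection{Classification}
An object $X$ is \emph{local} if it has a unique maximal subobject $\rad X$. Its \emph{top} is $X/\rad X$.

\begin{definition}
A \emph{tower} is a set $\XX$ of local objects of $\AA$ with pairwise non-isomorphic tops, such that $\rad X\in\Filt\XX$ for every $X\in\XX$.
\end{definition}

\begin{theorem}\label{tower}
For a torsion-free class $\FF$ of $\AA$, the following are equivalent:
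\begin{enumerate}
\item $\FF$ satisfies (JHP).
\item No simple object of $\AA$ is a quotient of two different members of $\simp\FF$.
\item $\simp\FF$ is a tower.
\end{enumerate}
If $\supp\FF$ is finite, they are also equivalent to:
\begin{enumerate}[resume]
\item $\#\simp\FF=\#\supp\FF$.
\end{enumerate}
Moreover, if $\XX$ is a tower, then $\Filt\XX$ is a torsion-free class with (JHP) whose set of simple objects is $\XX$.
\end{theorem}
\begin{proof}
For $S\in\supp\FF$, choose $X_S\in\FF$ of minimal length having $S$ as a composition factor. By minimality, $X_S$ is simple in $\FF$, and $S$ occurs in no proper subobject of $X_S$. Hence $X_S$ is not a sum of two proper subobjects, so it is local, and its top is $S$. Every composition factor $S'$ of $\rad X_S$ satisfies $l(X_{S'})<l(X_S)$. By unitriangularity and Lemma \ref{K0}, the classes $[X_S]$ form a basis of $\KK_0(\FF)$. Proposition \ref{known}(3) now shows that (1) is equivalent to
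\begin{equation}\label{star}
\simp\FF=\{X_S\mid S\in\supp\FF\}.
\end{equation}
This equality implies (3), since $\rad X_S\in\FF$, and (3) implies (2). If (2) holds and $X\in\simp\FF$ has a simple quotient $S$ in $\AA$, then $X\cong X_S$, which gives \eqref{star}. For finite $\supp\FF$, condition (4) is clearly equivalent to \eqref{star}.

Let $\XX$ be a tower. We show by induction on $l(Y)$ that all subobjects of $Y\in\Filt\XX$ lie in $\Filt\XX$. If $Y\in\XX$, its proper subobjects are contained in the shorter object $\rad Y\in\Filt\XX$. Any other non-zero $Y$ is an extension of two shorter objects of $\Filt\XX$, and its subobjects are extensions of subobjects of these. So $\Filt\XX$ is a torsion-free class.

Consider $\pi\colon\Z^{(\XX)}\to\KK_0(\AA)$, $e_X\mapsto\udim X$. Put $t_X=e_X-\sum e_{X'}$, summing over the factors $X'$ of an $\XX$-filtration of $\rad X$. These factors are shorter than $X$, so the $t_X$ form a basis of $\Z^{(\XX)}$. Since $\pi(t_X)$ is the class of the top of $X$, the map $\pi$ is injective. Hence the factors of an $\XX$-filtration are determined by the dimension vector. It follows that $\simp(\Filt\XX)=\XX$ and that (JHP) holds.
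\end{proof}

\section{Cancellation in Grothendieck monoids}
To prove $[X]=[Y]$, we start with a morphism $X\to Y$ and enlarge its image step by step, changing $X$ without changing its class.

\begin{lemma}\label{euclid}
Let $\FF$ be a torsion-free class. Suppose that for each non-zero $d\in\udim\FF$ there is $G_d\in\FF$ with $\udim G_d=d$ such that $\Hom(G_d,C)\neq0$ for all $C\in\AA$ with $\udim C=d$. Then $\udim$ is injective on $\MM(\FF)$.
\end{lemma}
\begin{proof}
Let $0\ne Y\in\FF$ and $d=\udim Y$. We prove $[Y]=[G_d]$ by induction on $l(Y)$. Among all morphisms $f\colon X\to Y$ with $X\in\FF$ and $[X]=[G_d]$, choose one whose image $Z$ has maximal length. Then $Z\neq0$. If $Z=Y$, then $f$ is an isomorphism and we are done.

Otherwise $\Ker f$ and $Y/Z$ are non-zero, are shorter than $Y$, and have the same dimension vector $e$. Both $\Ker f$ and $Z$ lie in $\FF$, so by induction $[X]=[G_e]+[Z]$. Choose a non-zero $g\colon G_e\to Y/Z$. Pulling back $Y\to Y/Z$ along $g$ gives an exact sequence
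\[
0\to Z\to X'\to G_e\to0
\]
and a morphism $X'\to Y$ whose image is the preimage of $\im g$. This image strictly contains $Z$. But $X'\in\FF$ and $[X']=[Z]+[G_e]=[X]$, contrary to the choice of $f$.
\end{proof}

\begin{theorem}\label{cancel}
The following are equivalent:
\begin{enumerate}
\item $\MM(\FF)$ is cancellative for every torsion-free class $\FF$ of $\AA$.
\item For every semibrick $\BB$, the family $(\udim B)_{B\in\BB}$ is linearly independent.
\item $\Hom(X,Y)\neq0$ for all non-zero $X,Y\in\AA$ with $\udim X=\udim Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
(3) $\Rightarrow$ (1): Apply Lemma \ref{euclid} with any choice of the $G_d$.

(1) $\Rightarrow$ (2): The map $\N^{(\BB)}\to\MM(\mathsf F(\BB))$ is injective by Lemma \ref{serre}(2), and $\udim$ is injective on $\MM(\mathsf F(\BB))$ by Lemma \ref{K0}.

(2) $\Rightarrow$ (3): Call $(X,Y)$ \emph{bad} if $\udim X=\udim Y\neq0$ and $\Hom(X,Y)=0$. Suppose that bad pairs exist, and consider only those of minimal length.

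If $(X,Y)$ is such a pair, then so is $(Y,X)$. Indeed, a non-zero $f\colon Y\to X$ could not be an isomorphism, and $(\coker f,\Ker f)$ would be a shorter bad pair. Consequently, we may replace $X$ by any $X'$ with $\udim X'=\udim X$ which satisfies \emph{either} $\Hom(X',Y)=0$ \emph{or} $\Hom(Y,X')=0$.

Choose $(X,Y)$ so that $X\oplus Y$ has as many indecomposable summands as possible, counted with multiplicity. Let $f\colon X_i\to X_j$ be a non-zero morphism between indecomposable summands of $X$, where $i=j$ is allowed. If $f$ is not a monomorphism, replace $X_i$ by $\Ker f\oplus\im f$. The new summands are subobjects of $X$, so the resulting $X'$ satisfies $\Hom(Y,X')=0$. If $f$ is not an epimorphism, replace $X_j$ by $\im f\oplus\coker f$. The new summands are quotients of $X$, so $\Hom(X',Y)=0$. Either replacement increases the number of summands. Hence $f$ is an isomorphism.

Thus the indecomposable summands of $X$ form a semibrick, and by symmetry so do those of $Y$. Since $\Hom(X,Y)=0=\Hom(Y,X)$, these semibricks are disjoint and their union is a semibrick. The equality $\udim X=\udim Y$ contradicts (2).
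\end{proof}

\section{Saturation}

\begin{definition}
We call $\AA$ \emph{unimodular} if, for every finite semibrick $\BB$, the family $(\udim B)_{B\in\BB}$ is part of a basis of $\KK_0(\AA)$.
\end{definition}

\begin{lemma}\label{half}
Let $\AA$ be unimodular. If $\udim Y=2e$ with $e\in\KK_0(\AA)$, then $Y$ has a subobject with dimension vector $e$.
\end{lemma}
\begin{proof}
We use induction on $l(Y)$, and assume $Y\ne0$. Write $Y=\bigoplus_iY_i$ with $Y_i$ indecomposable. The $Y_i$ cannot be distinct members of a semibrick, because a non-empty sum of distinct basis vectors is not divisible by $2$. So there is a non-zero morphism $Y_i\to Y_j$ with $i\neq j$, or some $Y_i$ has a non-zero non-invertible endomorphism, which is nilpotent by Fitting's lemma. In both cases $Y$ has an endomorphism $\varphi\neq0$ with $\varphi^2=0$.

The object $H=\Ker\varphi/\im\varphi$ has dimension vector $2(e-\udim\im\varphi)$. By induction it has a subobject with dimension vector $e-\udim\im\varphi$. The preimage of this subobject in $\Ker\varphi$ has dimension vector $e$.
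\end{proof}

The \emph{Newton polytope} $N(X)$ is the convex hull of the dimension vectors of the subobjects of $X$.

\begin{theorem}\label{newton}
Let $\AA$ be unimodular and $X\in\AA$. Then every $d\in N(X)\cap\KK_0(\AA)$ is the dimension vector of a subobject of $X$.
\end{theorem}
\begin{proof}
Let $D$ be the finite set of dimension vectors of subobjects of $X$. Let $R$ be the set of $r\in\N$ such that $rd$ is a sum of exactly $r$ elements of $D$, repetitions allowed. This is a submonoid of $\N$, and we have to prove $1\in R$.

\medskip
\textbf{(Claim 1)}: \emph{If $2r\in R$, then $r\in R$.}

Write $2rd=\sum_{j=1}^{2r}\udim L_j$ with $L_j\subset X$. Replacing two incomparable $L_j$ by their sum and intersection preserves this equality and increases $\sum_jl(L_j)^2$. So we may assume $L_1\subset\dots\subset L_{2r}$. The object
\[
Y=\bigoplus_{j=1}^rL_{2j}/L_{2j-1}\qquad\text{satisfies}\qquad \udim Y=2e,\quad\text{where } e=rd-\sum_{j=1}^r\udim L_{2j-1}.
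\]
By Lemma \ref{half} it has a subobject $Y'$ with $\udim Y'=e$. Intersecting $Y'$ with the partial direct sums gives a filtration of $Y'$ whose $j$-th factor has the form $L_j'/L_{2j-1}$ with $L_{2j-1}\subset L_j'\subset L_{2j}$. Then $rd=\sum_{j=1}^r\udim L'_j$, which proves Claim 1.

\medskip
\textbf{(Claim 2)}: \emph{$R$ contains two consecutive positive integers.}

Let $\sigma$ be the face of $N(X)$ containing $d$ in its relative interior. Take a real linear form $\theta$, possibly zero, whose maximum on $N(X)$ is attained exactly on $\sigma$. Let $\LL$ be the set of subobjects $L\subset X$ with $\udim L\in\sigma$. The identity
\[
\udim(L+L')+\udim(L\cap L')=\udim L+\udim L'
\]
shows that $\LL$ is closed under sums and intersections. Choose a maximal chain $L_0\subsetneq\dots\subsetneq L_s$ in $\LL$. Then $L_0$ and $L_s$ are the least and greatest elements of $\LL$.

Put $B_j=L_j/L_{j-1}$. The form $\theta$ vanishes on $B_j$ and, by maximality of the chain, is negative on its non-zero proper subobjects. If $f\colon B_i\to B_j$ is non-zero, then $0\ge\theta(\im f)=-\theta(\Ker f)\ge0$, so $f$ is an isomorphism. Hence the isomorphism classes of the $B_j$ form a semibrick.

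For $L\in\LL$, the subobject $(L\cap L_j)+L_{j-1}$ lies in $\LL$, so it is $L_{j-1}$ or $L_j$. Thus $(L\cap L_j)/(L\cap L_{j-1})$ is $0$ or $B_j$, and $\udim L-\udim L_0$ is a sum of some of the $\udim B_j$. It follows that the lattice point $d-\udim L_0$ is in the real span of the $\udim B_j$. By unimodularity it is in their integral span. Therefore
\[
d=\sum_{v\in D\cap\sigma}a_vv\qquad\text{with } a_v\in\Z,\quad\sum_va_v=1 .
\]
Since $d$ is in the relative interior of $\sigma$, we also have $md=\sum_{v\in D\cap\sigma}b_vv$ with positive integers $b_v$ and $m=\sum_vb_v$. After scaling we may assume $b_v\geq|a_v|$ for all $v$. Then $m\in R$, and adding the two expressions gives $m+1\in R$. This proves Claim 2.

\medskip
By Claim 2, $R$ contains all large integers, and so it contains a power of $2$. Repeated use of Claim 1 gives $1\in R$.
\end{proof}

\begin{theorem}\label{lattice}
The following are equivalent:
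\begin{enumerate}
\item $\AA$ is unimodular.
\item $\udim\colon\MM(\FF)\to\cone\FF\cap\KK_0(\AA)$ is an isomorphism for every torsion-free class $\FF$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2): The map is injective by Theorem \ref{cancel} and Lemma \ref{K0}. Let $d\in\cone\FF\cap\KK_0(\AA)$, and take $X\in\FF$ and $m>0$ with $\udim X=md$. Then $d$ lies on the segment from $0$ to $\udim X$, so $d\in N(X)$. By Theorem \ref{newton}, $d$ is the dimension vector of a subobject of $X$, and this subobject belongs to $\FF$.

(2) $\Rightarrow$ (1): Let $\BB$ be a finite semibrick. Its dimension vectors are linearly independent by Theorem \ref{cancel}. It remains to show that a lattice point $d$ in their rational span lies in their integral span. Adding an integral combination, we may assume that $md=\udim X$ for some $m>0$ and $X\in\add\BB$. By (2) there is $Y\in\mathsf F(\BB)$ with $\udim Y=d$, and $[Y^{\oplus m}]=[X]$. Lemma \ref{serre}(2) gives $Y^{\oplus m}\in\Filt\BB$, hence $Y\in\Filt\BB$, as required.
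\end{proof}

\part{Applications to finite-dimensional algebras}

From now on $\Lambda$ is a finite-dimensional algebra over a field $k$, and $\KK_0(\md\Lambda)=\Z^n$. We write $M^\perp=\{X\mid\Hom(M,X)=0\}$, and ${}^\perp\FF$ for the torsion class corresponding to $\FF$. If $\FF$ is functorially finite, then $\FF=\Sub U$ for some module $U$, and there is a $\tau$-rigid module $M$ with ${}^\perp\FF=\Fac M$ and $\FF=M^\perp$; see \cite[Section 1]{AIR}.

\section{Torsion-free classes with finitely many bricks}
By \cite{DIJ}, $\Lambda$ is $\tau$-tilting finite if and only if it has finitely many bricks, if and only if all its torsion classes are functorially finite.

\begin{theorem}\label{main}
Let $\Lambda$ be $\tau$-tilting finite. Then $\md\Lambda$ is unimodular, and the following hold for every torsion-free class $\FF$ of $\md\Lambda$.
\begin{enumerate}
\item $\cone\FF$ is a rational polyhedral cone, and $\udim\colon\MM(\FF)\to\cone\FF\cap\Z^n$ is an isomorphism.
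\item $\udim$ is a bijection from $\simp\FF$ to the Hilbert basis of $\cone\FF$.
\item $\FF$ satisfies (JHP) if and only if $\cone\FF$ is generated by part of a basis of $\Z^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
By a theorem of Asai \cite{Asa1}, a semibrick which generates a functorially finite torsion class is contained in a two-term simple-minded collection of $\mathsf D^{\mathrm b}(\md\Lambda)$. Such a collection is the set of simple objects in the heart of a bounded t-structure, this heart being a length category, so it gives a basis of $\Z^n$. Hence $\md\Lambda$ is unimodular.

The cone is generated by the dimension vectors of the finitely many bricks in $\FF$, so (1) follows from Theorem \ref{lattice}. Then (2) follows from Proposition \ref{known}(2). If the cone is generated by part of a basis, its monoid of lattice points is free, and (JHP) holds. Conversely, under (JHP) the simple objects give a basis of $\Z^{\supp\FF}$ by Lemma \ref{K0}, and they generate the cone.
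\end{proof}

By duality, the same theorem holds for torsion classes.

\begin{remark}\label{demazure}
Theorem \ref{newton} now applies to every module over a $\tau$-tilting finite algebra. Here is a consequence in Lie theory. Let $V_w(\lambda)$ be a Demazure module for a simple complex Lie algebra of type ADE. By \cite{Sav,ST}, there is a module $X$ over the preprojective algebra such that the weights of $V_w(\lambda)$ are exactly the $\lambda-\udim L$ with $L\subset X$. This algebra is $\tau$-tilting finite \cite{Miz}. Hence every point of the weight polytope of $V_w(\lambda)$ which is congruent to $\lambda$ modulo the root lattice is a weight. This extends to type E the saturation theorem proved for classical types in \cite{BJK}.
\end{remark}

To describe only the simple objects, a finiteness condition on $\FF$ alone is enough.

\begin{proposition}\label{atoms}
Let $\Lambda$ be arbitrary, and let $\FF$ be a torsion-free class containing finitely many bricks. Then $\udim$ is a bijection from $\simp\FF$ to the set of atoms of $\udim\FF$. Hence $\FF$ satisfies (JHP) if and only if $\udim\FF$ is free.
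\end{proposition}
\begin{proof}
A torsion-free class is determined by its simple objects, which are bricks. So $\FF$ contains finitely many torsion-free classes. By the dual of \cite[Theorem 3.1]{DIJ}, if $\GG'\subsetneq\GG$ are torsion-free classes and $\GG'$ is functorially finite, there is a functorially finite torsion-free class $\GG''$ with $\GG'\subsetneq\GG''\subset\GG$. Starting from $\GG'=0$, we see that every torsion-free class $\GG\subset\FF$ is functorially finite.

Let $X\in\simp\FF$ and put $\GG=\FF\cap X^\perp$. Write ${}^\perp\GG=\Fac M$ with $M$ $\tau$-rigid. The number
\[
\theta(Z)=\dim_k\Hom(M,Z)-\dim_k\Hom(Z,\tau M)
\]
depends only on $\udim Z$ \cite[Theorem 1.4]{AR}. Since $0\neq X\in\Fac M$, we have $\theta(X)>0$. Suppose that $Y\in\FF$ and $\udim Y=\udim X$. Then $\theta(Y)>0$, so $Y\notin M^\perp=\GG$. Hence there is a non-zero morphism $X\to Y$. It is a monomorphism, and thus an isomorphism.

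So $X$ is the only object of $\FF$ with its dimension vector. As $X$ is indecomposable, $\udim X$ is an atom. Conversely, an object whose dimension vector is an atom is simple. The last assertion follows from Proposition \ref{known}(3) and Lemma \ref{K0}.
\end{proof}

\section{Functorially finite torsion-free classes over path algebras}
Let $Q$ be a finite acyclic quiver with $n$ vertices.

\subsection{Grothendieck monoids}

\begin{theorem}\label{path}
Let $k$ be algebraically closed and $\FF$ a functorially finite torsion-free class of $\md kQ$. Then $\udim\FF=\cone\FF\cap\Z^n$, and the following are equivalent:
\begin{enumerate}
\item $\udim\colon\MM(\FF)\to\cone\FF\cap\Z^n$ is an isomorphism.
\item $\Ext^1(X,X)=0$ for all $X\in\simp\FF$.
\item $\simp\FF$ is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\FF=\Sub U=M^\perp$ with $M$ rigid. In the affine space $\rep(Q,d)$, the representations lying in $\FF$ form an open subset $O_d$.

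We use Schofield's theorem \cite[Theorem 5.4]{Sch}, valid in any characteristic by \cite{CB1}. It says that the minimum of $\dim_k\Hom$ on $\rep(Q,\alpha)\times\rep(Q,d)$ is the maximum of the Euler form $\langle\alpha'',d\rangle$, where $\alpha''$ runs over the dimension vectors of quotients of a general representation in $\rep(Q,\alpha)$. Take $\alpha=\udim M$, so that the orbit of $M$ is open and dense. Suppose that $X\in\FF$ and $\udim X=md$ with $d\in\Z^n$ and $m>0$. Every quotient $M''$ of $M$ satisfies
\[
m\langle\udim M'',d\rangle\le\dim_k\Hom(M'',X)=0.
\]
So the minimum is $0$, and $O_d\neq\varnothing$. This proves the first assertion.

(1) $\Rightarrow$ (2): Let $X\in\simp\FF$ and $d=\udim X$. By Proposition \ref{known}(2), the orbit of $X$ is the open set $O_d$. Hence $X$ is rigid.

(2) $\Rightarrow$ (3): Simple objects embed in $U$, so they have finitely many dimension vectors. A rigid module is determined by its dimension vector.

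(3) $\Rightarrow$ (1): Let $0\neq d\in\udim\FF$. The first term of a composition series in $\FF$ of any $Y\in O_d$ is a simple object $X$ with $d-\udim X\in\udim\FF$. Hence the finitely many closed sets $\{C\mid\Hom(X,C)\neq0\}$, for such $X$, cover $O_d$. As $\rep(Q,d)$ is irreducible, one of them is the whole space. For this $X$, choose $X'\in\FF$ with $\udim X'=d-\udim X$. Lemma \ref{euclid} applies with $G_d=X\oplus X'$.
\end{proof}

\subsection{(JHP) and quasi-hereditary structures}
In this subsection $k$ is any field. Let $I$ be a set of vertices with a total order. For $i\in I$, the \emph{standard module} $\Delta_i$ is the largest quotient of the projective module $P_i$ supported on $\{j\in I\mid j\le i\}$. Every such order makes the path algebra of the full subquiver on $I$ quasi-hereditary, so its projective modules are filtered by standard modules \cite{DR}. The category $\Filt\{\Delta_i\mid i\in I\}$ is functorially finite \cite{Rin2}.

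\begin{theorem}\label{qh}
The functorially finite torsion-free classes of $\md kQ$ which satisfy (JHP) are exactly the categories $\Filt\{\Delta_i\mid i\in I\}$, for totally ordered sets of vertices $I$. In particular, there are finitely many of them.
\end{theorem}
\begin{proof}
The module $\Delta_i$ is projective over the subquiver on $\{j\in I\mid j\le i\}$. Since $Q$ is acyclic, $\rad\Delta_i$ is projective over the subquiver on $\{j\in I\mid j<i\}$, so it is filtered by the $\Delta_j$ with $j<i$. Thus the $\Delta_i$ form a tower, and Theorem \ref{tower} gives one direction.

Conversely, let $\FF=\Sub U$ satisfy (JHP). Passing to a full subquiver, we assume that $\FF$ is supported at every vertex. By \eqref{star}, its simple objects are the modules $X_i=X_{S_i}$, and $S_i$ occurs in $X_i$ exactly once. Write $j\preceq i$ if $S_j$ is a composition factor of $X_i$. If $j\preceq i$ and $j\neq i$, then $l(X_j)<l(X_i)$, and $S_j$ occurs in some factor $X_h$ of a filtration of $\rad X_i$. Induction on $l(X_i)$ therefore shows that every composition factor of $X_j$ occurs in $X_i$. So $\preceq$ is a partial order.

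Let $\Omega_i=\Ker(P_i\to X_i)$. This module is projective, and $P_j$ is a summand of it if and only if $\Ext^1(X_i,S_j)\neq0$. Write $i\rightsquigarrow h$ if $\Hom(\Omega_i,X_h)\neq0$, that is, if $\Ext^1(X_i,S_j)\neq0$ for some $j\preceq h$. We have two rules, the second because $\Ext^1(-,S_j)$ sends monomorphisms to epimorphisms:
\begin{enumerate}[label=(\alph*)]
\item If $i\rightsquigarrow h$ and $h\preceq h'$, then $i\rightsquigarrow h'$.
\item If $i\rightsquigarrow h$ and $X_i$ embeds in $X_{i'}$, then $i'\rightsquigarrow h$.
\end{enumerate}

\textbf{(Claim)}: \emph{The relation $\rightsquigarrow$ has no cycles, including loops.}

Let $\BB$ consist of those $X_i$ which embed in no other $X_j$. Non-zero morphisms between the $X_i$ are monomorphisms, so $\BB$ is a semibrick and $\FF=\mathsf F(\BB)$. If there is a cycle, then by (a) and (b) there is one with all its modules in $\BB$. Let $i_1\rightsquigarrow\dots\rightsquigarrow i_r\rightsquigarrow i_1$ be a shortest such cycle, with indices modulo $r$.

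If $r\geq2$, then $i_a\not\preceq i_{a+1}$, since otherwise (a) would allow us to omit $i_a$. Hence $\Hom(P_{i_a},X_{i_{a+1}})=0$. If $r=1$, then $\Hom(P_{i_1},X_{i_1})$ is spanned by the projection. In both cases the restriction map $\Hom(P_{i_a},X_{i_{a+1}})\to\Hom(\Omega_{i_a},X_{i_{a+1}})$ is zero. Thus $\Ext^1(X_{i_a},X_{i_{a+1}})\neq0$ for all $a$.

We construct $Y_1\subsetneq Y_2\subsetneq\cdots$ in $\WW=\Filt\BB$, starting from $Y_1=X_{i_1}$. If $Y_t$ maps onto $X_{i_a}$, then $\Ext^1(X_{i_{a-1}},Y_t)\neq0$ because $kQ$ is hereditary. We define $Y_{t+1}$ by a non-split sequence
\[
0\to Y_t\to Y_{t+1}\to X_{i_{a-1}}\to0 .
\]
Since $X_{i_{a-1}}$ is simple in $\WW$, a non-zero subobject of $Y_{t+1}$ in $\WW$ must meet $Y_t$. By induction it contains $Y_1$. As $Y_t\in\Sub U$, some morphism $Y_t\to U$ is non-zero on $Y_1$. Its kernel lies in $\WW$ by Lemma \ref{serre}(1), so the kernel is zero. Hence $l(Y_t)\le l(U)$ for all $t$, which is absurd. This proves the claim.

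By the claim and (a), the union of $\rightsquigarrow$ and $\prec$ has no cycles. Extend it to a total order. Then $X_i$ is supported on $\{j\mid j\le i\}$, and $\Omega_i$ is a sum of modules $P_j$ with $j>i$. Therefore $X_i=\Delta_i$.
\end{proof}

Let $C_m=\frac1{m+1}\binom{2m}{m}$ be the Catalan numbers. For $m\ge2$, put
\[
T_m=\begin{pmatrix}C_{m-1}&C_m-C_{m-1}\\ C_m-C_{m-1}&C_{m+1}-2C_m+C_{m-1}\end{pmatrix}.
\]

\begin{corollary}\label{count}
Let $Q$ be of type $A_n$ with $n\ge2$. Suppose that its maximal linearly oriented segments have $m_1,\dots,m_r$ vertices, from left to right, consecutive segments sharing one vertex. Then the number of torsion-free classes of $\md kQ$ satisfying (JHP) is the sum of the four entries of $T_{m_1}\cdots T_{m_r}$.
\end{corollary}
\begin{proof}
We count towers. A local module whose top is at a source shared by two segments amounts to a pair of local modules with that top, one on each segment, and its radical is the direct sum of their radicals. Every other local module is supported on a single segment, and is simple if its top is at a sink. A filtration of the radical of a local module on a segment can only involve modules supported on that segment and away from its source. Also, $\Filt\XX$ is closed under summands for a tower $\XX$. It follows that a tower on $Q$ is the same as a choice of a tower on each segment, such that each shared vertex occurs as a top on both sides or on neither.

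A segment with $m$ vertices has $C_{m+1}$ torsion-free classes, and all satisfy (JHP) by \cite[Corollary 5.19]{Eno1}. The tops in a tower are the support of the corresponding class. There are $C_m$ classes not supported at a given endpoint, and $C_{m-1}$ supported at neither endpoint. So $T_m$ counts towers according to the absence or presence of the two endpoints, and the formula follows.
\end{proof}

For $1\leftarrow2\to3\leftarrow4$ we get $T_2^3=\left(\begin{smallmatrix}5&8\\8&13\end{smallmatrix}\right)$. The total is $34$, in agreement with the computer calculation in \cite[Section 6.3]{Eno1}.

\section{Bruhat inversions for arbitrary acyclic quivers}
Let $k$ be algebraically closed and $Q$ a connected acyclic quiver. Its Weyl group $W$ acts on $\Z^n$ and preserves the symmetrized Euler form $(-,-)$. For $w\in W$, let $\inv(w)$ be the finite set of positive real roots which $w^{-1}$ makes negative. The set of \emph{Bruhat inversions} is
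\[
\Binv(w)=\{\beta\in\inv(w)\mid\ell(s_\beta w)=\ell(w)-1\}.
\]
By a theorem of Dyer \cite[Proposition 4.6]{DH}, these are exactly the inversions spanning extremal rays of the cone generated by $\inv(w)$. Let $\supp(w)$ be the set of vertices occurring in a reduced expression of $w$. It is also the union of the supports of the inversions. We consider two families of categories.
\begin{itemize}
\item The torsion-free classes of $\md kQ$ with finitely many indecomposables are the categories $\FF_Q(w)$ indexed by $c$-sortable elements $w$, where $c$ is the Coxeter element of $Q$. The dimension vectors of the indecomposables in $\FF_Q(w)$ form $\inv(w)$ \cite{AIRT,Tho}.
\item For any $w\in W$, let $\Pi_w$ be the finite-dimensional quotient of the preprojective algebra $\Pi$ introduced in \cite{BIRS}, with the conventions of \cite{AIRT}. Then $\FF_\Pi(w)=\Sub\Pi_w$ is a torsion-free class of $\md\Pi_w$. It contains the \emph{layers} of a reduced expression of $w$, whose dimension vectors form $\inv(w)$ \cite[Section 2]{AIRT}, and each of its objects is filtered by layers \cite[Section 5.3]{BKT}.
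\end{itemize}
In both cases, the monoid of dimension vectors is the monoid $\N\inv(w)$ generated by $\inv(w)$.

\begin{lemma}\label{merge}
Every non-zero $d\in\N\inv(w)$ satisfies $(d,d)\ge2$, with equality only if $d\in\inv(w)$. The atoms of $\N\inv(w)$ are the inversions which are not sums of two inversions.
\end{lemma}
\begin{proof}
Let $\beta,\gamma\in\inv(w)$ with $(\beta,\gamma)<0$. Any real root in $\N\beta+\N\gamma$ is an inversion. If $(\beta,\gamma)\le-2$, then $\beta,s_\beta\gamma,s_\beta s_\gamma\beta,\dots$ would be infinitely many such roots. So $(\beta,\gamma)=-1$, and $\beta+\gamma=s_\beta\gamma$ is an inversion.

Thus, in a sum of inversions, we can merge two terms at a time until all pairwise products are non-negative. If $r$ terms remain and their sum is $d$, then $(d,d)\ge2r$. This gives the first assertion. If an inversion is a sum of at least two inversions, the process must end with one term, and just before that it has two terms. This gives the second.
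\end{proof}

\begin{theorem}\label{roots}
Let $\FF$ be $\FF_Q(w)$ for a $c$-sortable element $w$, or $\FF_\Pi(w)$ for any $w\in W$. Let $H(w)$ be the set of inversions of $w$ which are not sums of two inversions.
\begin{enumerate}
\item $\udim$ is a bijection from $\simp\FF$ to $H(w)$.
\item $\FF$ satisfies (JHP) if and only if $\Binv(w)$ is a basis of $\Z^{\supp(w)}$.
\item $\FF$ has the unique length property if and only if some linear form equals $1$ on $H(w)$.
\item If $\FF=\FF_Q(w)$, or if $Q$ is Dynkin, then $\udim$ identifies $\MM(\FF)$ with the monoid of lattice points of the cone generated by $\Binv(w)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first check that $\FF$ has finitely many bricks. This is clear for $\FF_Q(w)$. Let $B\in\FF_\Pi(w)$ be a brick and $d=\udim B$. Crawley-Boevey's formula \cite[Lemma 1]{CB2} gives $\dim_k\Ext^1_\Pi(B,B)=2-(d,d)$. By Lemma \ref{merge}, $d\in\inv(w)$ and $B$ is rigid. Rigid modules have open orbits in the varieties of $\Pi_w$-modules, so there are finitely many of each dimension vector.

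Now (1) follows from Proposition \ref{atoms} and Lemma \ref{merge}, and (3) follows from (1) and Lemma \ref{K0}(2).

For (2), suppose that (JHP) holds. Then $H(w)$ is a basis of $\Z^{\supp(w)}$ by Lemma \ref{K0}. Since it generates the cone, its elements span precisely the extremal rays. Distinct positive real roots are not proportional, so $H(w)=\Binv(w)$. Conversely, if $\Binv(w)$ is a basis, every inversion is a non-negative integral combination of Bruhat inversions. Then $\udim\FF$ is free, and (JHP) holds by Proposition \ref{atoms}.

Finally, (4) follows from Theorem \ref{path} for $\FF_Q(w)$. If $Q$ is Dynkin, then $\Pi$ is $\tau$-tilting finite \cite{Miz}, hence so is $\Pi_w$, and Theorem \ref{main} applies.
\end{proof}

\begin{example}
For the Kronecker quiver and $w=s_1s_2s_1$, the inversions are $(1,0)$, $(2,1)$ and $(3,2)$. All three lie in $H(w)$, but $(2,1)$ is not a Bruhat inversion. Here $\#\Binv(w)=\#\supp(w)$, yet (JHP) fails, since $\Binv(w)$ spans a sublattice of index $2$.
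\end{example}

\section{Counter-examples}

\subsection{Failure of cancellation and of saturation}
Theorem \ref{main}(1) does not remain true if finiteness is imposed only on $\FF$.

\begin{example}\label{noncancel}
Let $\Lambda$ be given by the quiver with arrows $a,b\colon3\to2$, $c\colon2\to1$ and $d\colon2\to1'$, and the relations $ad=0=bc$, paths being read from left to right. Put $\FF=(S_2\oplus S_3)^\perp$. The injective hulls of $S_1$ and $S_{1'}$ are uniserial of length $3$. Let $U_i$ and $V_i$ be their respective submodules of length $i$.

Since $\Lambda$ is a string algebra, its indecomposables are string and band modules \cite{BR}. Only the vertex $2$ has two incoming arrows, so every band module and every non-local string module has $S_2$ in its socle. Inspecting the local string modules, we find that $\FF$ has exactly eight indecomposables:
\[
U_1,\ U_2,\ U_3,\ V_1,\ V_2,\ V_3,\ P_2,\ P_3 .
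\]
For $i=2,3$ there are conflations $U_{i-1}\rightarrowtail P_i\twoheadrightarrow V_i$ and $V_{i-1}\rightarrowtail P_i\twoheadrightarrow U_i$. Hence
\[
[U_1]+[V_3]+[U_2]=[U_1]+[V_2]+[U_3]=[V_1]+[U_3]+[U_2].
\]
The only objects of $\FF$ with dimension vector $(1,1,1,1)$ are $U_1\oplus V_3$ and $V_1\oplus U_3$. The arrow $a$ acts by zero only on the first, and $b$ only on the second. So neither is the sum of the end terms of a conflation having the other as its middle term. By Proposition \ref{known}(1), $[U_1]+[V_3]\neq[V_1]+[U_3]$, and $\MM(\FF)$ is not cancellative. This answers \cite[Problem 9.2]{Eno1} in its stronger form.
\end{example}

\begin{example}
Let $Q$ be $1\rightrightarrows2\rightrightarrows3$ and $w=s_2s_1s_2s_3s_2$. The inversions of $w$ are
\[
(0,1,0),\quad(1,2,0),\quad(2,3,0),\quad(4,8,1),\quad(6,13,2).
\]
Half the sum of the first and last is $(3,7,1)$. This is not a sum of inversions: its third coordinate would force the summand $(4,8,1)$, whose first coordinate is too large. The inversions span $\Z^3$, so the monoid $\udim\FF_\Pi(w)$ is not normal. Thus the normality question in \cite[Problem 9.5]{Eno1} has a negative answer in general.
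\end{example}

\subsection{Counting simple objects in other exact categories}
Under \cite[Assumption 5.6]{Eno1}, (JHP) is equivalent to having as many simple objects as indecomposable projectives. Neither implication holds for all extension-closed subcategories with a progenerator. In both examples below, $\EE$ is the filtration closure of two modules of length $2$, which are therefore its simple objects. It contains the indecomposable projective modules and the syzygies of these two modules, so $\Lambda$ is a progenerator by the horseshoe lemma.

\begin{example}\label{nakayama}
Let $\Lambda$ be the cyclic self-injective Nakayama algebra with two simples and Loewy length $6$. Write $M_{i,l}$ for the indecomposable with top $S_i$ and length $l$. Put $X_i=M_{i,2}$ and $\EE=\Filt\{X_1,X_2\}$. There are exact sequences
\begin{gather*}
0\to X_1\to M_{2,3}\oplus S_1\to X_2\to0,\qquad 0\to M_{2,3}\oplus S_1\to M_{2,5}\oplus S_1\to X_2\to0,\\
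0\to X_1\to M_{1,4}\to X_1\to0,\qquad 0\to M_{1,4}\to M_{2,5}\oplus S_1\to X_2\to0 .
\end{gather*}
So $M_{2,5}\oplus S_1$ has composition factors $X_1,X_2,X_2$ and also $X_1,X_1,X_2$. Thus (JHP) fails, although $\EE$ has two simple objects and two indecomposable projectives.
\end{example}

\begin{example}
Let $\Lambda=k[x,y]/(x^2,y^2)$ with $k$ of characteristic zero. Put $X_\pm=\Lambda/(y\mp x)$ and $\EE=\Filt\{X_+,X_-\}$. The syzygy of $X_\pm$ is $X_\mp$. An object with $a_\pm$ factors $X_\pm$ is free of rank $a_++a_-$ over $k[x]/(x^2)$, and the trace of $y$ over this ring is $(a_+-a_-)x$. Hence $a_+$ and $a_-$ are determined by the object. Thus (JHP) holds, although $\EE$ has two simple objects and one indecomposable projective.
\end{example}

\section{Problems}\label{problems}
An algebra with an infinite semibrick violates Theorem \ref{cancel}(2). Enomoto conjectured that every $\tau$-tilting infinite algebra has one \cite[Conjecture 5.12]{Eno3}. This is known when some lattice point lies outside the $g$-fan \cite{Asa2,MP2}. The following weaker question is not settled here.

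\begin{problem}
If $\MM(\FF)$ is cancellative for every torsion-free class $\FF$ of $\md\Lambda$, must $\Lambda$ be $\tau$-tilting finite?
\end{problem}

The category in Example \ref{nakayama} is not closed under direct summands, which leaves a second question.

\begin{problem}
Let $\EE$ be a resolving subcategory of $\md\Lambda$, closed under summands, with as many simple objects as indecomposable projectives. Does $\EE$ satisfy (JHP)?
\end{problem}

\begin{thebibliography}{WWZZ}
\bibitem[AIR]{AIR} T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.
\bibitem[AIRT]{AIRT} C. Amiot, O. Iyama, I. Reiten, G. Todorov, \emph{Preprojective algebras and $c$-sortable words}, Proc. Lond. Math. Soc. (3) 104 (2012), 513--539.
\bibitem[Asa1]{Asa1} S. Asai, \emph{Semibricks}, Int. Math. Res. Not. 2020, no. 16, 4993--5054.
\bibitem[Asa2]{Asa2} S. Asai, \emph{Bicompact torsion classes and conjectures on brick infinite algebras}, arXiv:2604.04505.
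\bibitem[AR]{AR} M. Auslander, I. Reiten, \emph{Modules determined by their composition factors}, Illinois J. Math. 29 (1985), 280--301.
\bibitem[BKT]{BKT} P. Baumann, J. Kamnitzer, P. Tingley, \emph{Affine Mirkovi\'c-Vilonen polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. 120 (2014), 113--205.
\bibitem[BG]{BG} A. Berenstein, J. Greenstein, \emph{Primitively generated Hall algebras}, Pacific J. Math. 281 (2016), 287--331.
\bibitem[BJK]{BJK} M. Besson, S. Jeralds, J. Kiers, \emph{Weight polytopes and saturation of Demazure characters}, arXiv:2202.05405.
\bibitem[BIRS]{BIRS} A. B. Buan, O. Iyama, I. Reiten, J. Scott, \emph{Cluster structures for 2-Calabi-Yau categories and unipotent groups}, Compos. Math. 145 (2009), 1035--1079.
\bibitem[BR]{BR} M. C. R. Butler, C. M. Ringel, \emph{Auslander-Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987), 145--179.
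\bibitem[CB1]{CB1} W. Crawley-Boevey, \emph{Subrepresentations of general representations of quivers}, Bull. London Math. Soc. 28 (1996), 363--366.
\bibitem[CB2]{CB2} W. Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. 122 (2000), 1027--1037.
\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama, G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. 2019, no. 3, 852--892.
\bibitem[DR]{DR} V. Dlab, C. M. Ringel, \emph{Quasi-hereditary algebras}, Illinois J. Math. 33 (1989), 280--291.
\bibitem[DH]{DH} M. Dyer, C. Hohlweg, \emph{Small roots, low elements, and the weak order in Coxeter groups}, Adv. Math. 301 (2016), 739--784.
\bibitem[Eno1]{Eno1} H. Enomoto, \emph{The Jordan-H\"older property and Grothendieck monoids of exact categories}, Adv. Math. 396 (2022), 108167; arXiv:1908.05446.
\bibitem[Eno2]{Eno2} H. Enomoto, \emph{Bruhat inversions in Weyl groups and torsion-free classes over preprojective algebras}, Comm. Algebra 49 (2021), 2156--2189.
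\bibitem[Eno3]{Eno3} H. Enomoto, \emph{Monobrick, a uniform approach to torsion-free classes and wide subcategories}, Adv. Math. 393 (2021), 108113.
\bibitem[ES]{ES} H. Enomoto, S. Saito, \emph{Grothendieck monoids of extriangulated categories}, arXiv:2208.02928.
\bibitem[Fei]{Fei} J. Fei, \emph{Combinatorics of $F$-polynomials}, Int. Math. Res. Not. 2023.
\bibitem[FKR]{FKR} M. Flores, Y. Kimura, B. Rognerud, \emph{Combinatorics of quasi-hereditary structures}, J. Combin. Theory Ser. A 187 (2022), 105559.
\bibitem[Miz]{Miz} Y. Mizuno, \emph{Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type}, Math. Z. 277 (2014), 665--690.
\bibitem[MP1]{MP1} K. Mousavand, C. Paquette, \emph{Hom-orthogonal modules and brick-Brauer-Thrall conjectures}, arXiv:2407.20877.
\bibitem[MP2]{MP2} K. Mousavand, C. Paquette, \emph{A proof of the second brick-Brauer-Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.
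\bibitem[Rin1]{Rin1} C. M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra 41 (1976), 269--302.
\bibitem[Rin2]{Rin2} C. M. Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. 208 (1991), 209--223.
\bibitem[Sav]{Sav} A. Savage, \emph{Quiver varieties and Demazure modules}, Math. Ann. 335 (2006), 31--46.
\bibitem[ST]{ST} A. Savage, P. Tingley, \emph{Quiver Grassmannians, quiver varieties and the preprojective algebra}, Pacific J. Math. 251 (2011), 393--429.
\bibitem[Sch]{Sch} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) 65 (1992), 46--64.
\bibitem[Tho]{Tho} H. Thomas, \emph{Coxeter groups and quiver representations}, Contemp. Math. 716 (2018), 173--186.
\bibitem[WWZZ]{WWZZ} L. Wang, J. Wei, H. Zhang, P. Zhang, \emph{Semibricks, torsion-free classes and the Jordan-H\"older property}, arXiv:2208.07005.
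\end{thebibliography}
\end{document}
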